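\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dirac}{\mathsf{D}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remin}[thm]{Reminder}

\begin{document}

\title{A short proof of Lipschitz rigidity for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

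\begin{abstract}
Cecchini, Hanke and Schick extended Llarull's rigidity theorem, in even dimensions $n$, to Riemannian metrics of regularity $W^{1,p}$, $p>n$, and to Lipschitz comparison maps, which for $n\geq 4$ need only be area-nonincreasing. We give a short proof of their theorem in its full generality.

We apply the Dirac operator only to smooth metrics and smooth maps. It yields an inequality for real valued functions which detects the orientation of the differential and is stable under $W^{1,p}$-convergence. Low regularity index theory, quasiregular maps and geometric flows are not needed.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound for the scalar curvature limits the size of a Riemannian manifold. For comparison with the unit sphere $\Sph^n\subset\R^{n+1}$, whose round metric we denote by $g_0$, the sharp statement is due to Llarull.

\begin{thm}[{\cite[Theorem B]{Lla98}}]\label{Llarull}
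Suppose that $(M,g)$ is a smooth closed connected Riemannian spin manifold of dimension $n\geq2$ with $\scal_g\geq n(n-1)$. Then every smooth $1$-Lipschitz map $M\to\Sph^n$ of non-zero degree is a Riemannian isometry.
\end{thm}

Gromov \cite[Section 4.5]{Gromov4} asked whether the map has to be assumed smooth. Cecchini, Hanke and Schick \cite{CHS} showed that in even dimensions both the map and the metric may have low regularity. The purpose of this paper is to give a simpler proof of their result. We first recall the notions involved.

\begin{remin}
Let $M$ be a closed connected smooth $n$-manifold. Following \cite{CHS}, we call a continuous Riemannian metric $g$ on $M$ \emph{admissible} if it has regularity $W^{1,p}$ for some $p>n$. Taking the infimum of the lengths of absolutely continuous curves gives a distance function $d_g$. By Lee--LeFloch \cite{LL15}, the scalar curvature of $g$ is a distribution, see Section~\ref{sec:scal}. The inequality $\scal_g\geq n(n-1)$ means that
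\begin{equation}\label{eq:scalbound}
 \pair{\scal_g}{\varphi}\geq n(n-1)\int_M\varphi\,d\mu_g
 \qquad\text{for all }\varphi\in C^\infty(M),\ \varphi\geq0 .
\end{equation}
A Lipschitz map $f\colon(M,d_g)\to\Sph^n$ is differentiable almost everywhere. Its differential is \emph{area-nonincreasing a.e.} if the operator norm of $\Lambda^2d_xf$ is at most $1$ for almost all $x$.
\end{remin}

\begin{thmx}[{Cecchini--Hanke--Schick \cite[Theorem A]{CHS}}]\label{main}
Consider a closed connected smooth spin manifold $M$ of even dimension $n\geq 2$, an admissible metric $g$ on $M$ with $\scal_g\geq n(n-1)$, and a Lipschitz map $f\colon(M,d_g)\to\Sph^n$ with $\deg f\neq0$. Suppose that either $n=2$ and $f$ is $1$-Lipschitz, or $n\geq4$ and $df$ is area-nonincreasing a.e.

Under these assumptions, $f\colon (M,d_g)\to\Sph^n$ is an isometry of metric spaces.
\end{thmx}

\begin{rem}
\begin{enumerate}[(a)]
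\item Our proof gives slightly more. The Lipschitz assumptions enter only through $f\in W^{1,p}$ for some $p>n$ and, if $n=2$, through $|df|\leq1$ a.e. The conclusion we reach is that $f$ is a $C^1$-diffeomorphism with $f^*g_0=g$.
\item The proof in \cite{CHS} constructs Dirac operators for admissible metrics and Lipschitz twist bundles, establishes an index theorem and a Schr\"odinger--Lichnerowicz formula for them, and concludes with the theory of quasiregular maps.
\item For $1$-Lipschitz maps there are two further approaches, both valid in all dimensions. Lee--Tam \cite{LT} use the Ricci flow coupled with the harmonic map heat flow. B\"ar \cite{Baer} treats smooth $g$ by a Dirac eigenvalue estimate, building on the analysis of Lipschitz twist bundles in \cite{CHS}. Theorem~\ref{main} itself was extended to odd dimensions by Cecchini--Hanke--Schick--Sch\"onlinner \cite{CHSS}. We do not consider odd dimensions here.
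\end{enumerate}
\end{rem}

Smoothing $g$ and $f$ by mollification destroys the hypotheses of Theorem~\ref{Llarull}. We therefore work with an inequality which holds without any assumption on curvature or contraction. For smooth $g$ and smooth $f$ of non-zero degree, and for a suitable orientation of $M$, there is a function $u\not\equiv0$ with
\begin{equation}\label{eq:key}
 \int_M\bigl(4|du|_g^2+\scal_g u^2\bigr)\,d\mu_g\leq\int_M\lambda_g(df)\,u^2\,d\mu_g .
\end{equation}
Here $\lambda_g(df)$ is an explicit continuous function of the differential. Under the contraction assumptions of Theorem~\ref{main} it is at most $n(n-1)$, with equality only where $df$ is an \emph{orientation preserving} isometry. Since \eqref{eq:key} involves no spinors, the H\"older and Sobolev inequalities suffice to pass to non-smooth $g$ and $f$. The information about the orientation survives in the limit. It implies that the components of $f$ are eigenfunctions of the Laplacian, so that $f$ is $C^1$ and the inverse function theorem applies.

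Our contribution is the orientation sensitive inequality \eqref{eq:key} and the resulting reduction to smooth index theory. The other ideas have the following sources. The twisted Dirac operator and the computation of its curvature term are Llarull's. That the product of the two Clifford volume elements detects the orientation of $df$ was observed in \cite{CHS}, and B\"ar \cite{Baer} combines this with a harmonic spinor of pure chirality. Kato's inequality, followed by the Poincar\'e or Sobolev inequality, is applied to Llarull's integral formula in the stability results of Hirsch--Zhang \cite{HZ}; compare also the spectral arguments in \cite{Gromov4}. In a different problem, Jiang--Wang \cite{JW} extend a quadratic form obstruction from smooth to Lipschitz boundary maps by $W^{1,p}$-approximation. Finally, the regularity argument is Reshetnyak's \cite{Res67}. It was carried over to manifolds with smooth metrics by Kupferman--Maor--Shachar \cite{KMS19}, whose theorem is the last step in \cite{Baer}.

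Section~\ref{sec:isom} contains this regularity argument for admissible metrics. Section~\ref{sec:scal} shows that the scalar curvature distribution depends continuously on the metric. We prove \eqref{eq:key} in Section~\ref{sec:ineq} and Theorem~\ref{main} in Section~\ref{sec:proof}. Apart from basic facts about Sobolev spaces, we use only textbook spin geometry for smooth data and interior Schauder regularity.

\section{A criterion for metric isometries}\label{sec:isom}

From now on $M$ is a closed connected smooth manifold of dimension $n\geq2$, and $g$ is a metric of regularity $W^{1,p}$. As $M$ is compact, we may assume $n<p<\infty$. We write $W^{1,p}(M,\Sph^n)$ for the set of maps in $W^{1,p}(M,\R^{n+1})$ with values in $\Sph^n$.

\begin{remin}\label{approx}
The space $W^{1,p}$ embeds continuously into $C^{0,\alpha}$, where $\alpha=1-n/p$. In particular, $W^{1,p}$-convergence implies uniform convergence. Mollification therefore produces smooth Riemannian metrics $g_\nu$ with $g_\nu\to g$ in $W^{1,p}$. Likewise, for $f\in W^{1,p}(M,\Sph^n)$, mollification followed by radial projection produces smooth maps $f_\nu\colon M\to\Sph^n$ with $f_\nu\to f$ in $W^{1,p}$. For large $\nu$ these maps are homotopic to $f$.
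\end{remin}

We need the following case of interior Schauder regularity, see \cite[Corollary 8.36]{GT}.

\begin{prop}\label{Schauder}
Let $\Omega\subset\R^n$ be a ball, let $0<\alpha<1$, and let $(a^{ij})$ be a uniformly positive definite matrix with entries in $C^{0,\alpha}(\overline\Omega)$. If $h\in L^\infty(\Omega)$, then every weak solution $v\in W^{1,2}(\Omega)$ of $\partial_i(a^{ij}\partial_jv)=h$ lies in $C^{1,\alpha}_{\mathrm{loc}}(\Omega)$.
\end{prop}

\begin{prop}\label{isometry}
Let $M$ be oriented and let $f\in W^{1,p}(M,\Sph^n)$. Suppose that $d_xf$ is an orientation preserving isometry $(T_xM,g_x)\to T_{f(x)}\Sph^n$ for almost all $x$.

Then $f$ is a $C^1$-diffeomorphism with $f^*g_0=g$, and an isometry $(M,d_g)\to\Sph^n$.
\end{prop}

\begin{proof}
Let $y\colon\Sph^n\to\R$ be the restriction of a linear coordinate of $\R^{n+1}$. It is a first spherical harmonic, so $d{*}dy=-n\,y\,\vol_{g_0}$. We claim that
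\begin{equation}\label{eq:Stokes}
 \int_M d\varphi\wedge f^*({*}dy)=n\int_M\varphi\,f^*(y\,\vol_{g_0})
 \qquad\text{for all }\varphi\in C^\infty(M).
\end{equation}
For the smooth maps $f_\nu$ of Reminder~\ref{approx} this is Stokes' theorem. The integrands are polynomials of degree at most $n<p$ in $df_\nu$, with uniformly convergent coefficients. Hence they converge in $L^1$, which proves \eqref{eq:Stokes}.

Put $v=y\circ f$. Pullback by an orientation preserving linear isometry commutes with the Hodge star. Thus $f^*({*}dy)={*_g}dv$ and $f^*\vol_{g_0}=\vol_g$ almost everywhere, and \eqref{eq:Stokes} becomes
\[
 \int_M\langle d\varphi,dv\rangle_g\,d\mu_g=n\int_M\varphi\,v\,d\mu_g .
\]
In local coordinates, with $w=\sqrt{\det(g_{ij})}$, this says that $\partial_i(w\,g^{ij}\partial_jv)=-n\,w\,v$ weakly. The coefficients are H\"older continuous and the right hand side is bounded. By Proposition~\ref{Schauder}, the function $v$ is $C^1$.

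It follows that $f$ is $C^1$, and by continuity $f^*g_0=g$ holds everywhere. So $f$ is a local $C^1$-diffeomorphism, and a covering map because $M$ is compact. Since $M$ is connected and $\Sph^n$ is simply connected, $f$ is a $C^1$-diffeomorphism. Both $f$ and $f^{-1}$ send absolutely continuous curves to absolutely continuous curves of the same length, so $f$ preserves distances.
\end{proof}

\section{Continuity of the scalar curvature distribution}\label{sec:scal}

In local coordinates the scalar curvature of a smooth metric equals $\partial_kV^k+F$, where
\begin{align*}
 V^k&=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ji},\\
 F&=-(\partial_kg^{ij})\Gamma^k_{ij}+(\partial_kg^{ik})\Gamma^j_{ji}
   +g^{ij}\bigl(\Gamma^k_{k\ell}\Gamma^\ell_{ij}-\Gamma^k_{j\ell}\Gamma^\ell_{ik}\bigr).
\end{align*}
The scalar curvature distribution of an admissible metric, see \cite[Definition 2.1]{LL15} and \cite[Section 3]{CHS}, is defined on smooth functions $\varphi$ supported in a chart by
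\[
 \pair{\scal_g}{\varphi}=\int\bigl(-V^k\partial_k(\varphi w)+F\varphi w\bigr)\,dx,
 \qquad w=\sqrt{\det(g_{ij})}.
\]
For smooth $g$ this equals $\int_M\scal_g\varphi\,d\mu_g$. Fix a finite atlas and a subordinate partition of unity $(\chi_m)$. For every $\varphi\in C^\infty(M)$ we then have
\begin{equation}\label{eq:scal}
 \pair{\scal_g}{\varphi}=\int_M\bigl(d\varphi(X_g)+b_g\,\varphi\bigr)\,d\mu_g,
\end{equation}
where, with each summand computed in its own chart,
\[
 X_g=-\sum_m\chi_mV^k\partial_k,\qquad
 b_g=\sum_m\bigl(\chi_mF-w^{-1}V^k\partial_k(\chi_mw)\bigr).
\]

All norms below refer to the fixed metric $g$, and $\|u\|_{H^1}^2=\|u\|_{L^2}^2+\|du\|_{L^2}^2$. Define $q$ by $\frac1p+\frac1q=\frac12$. Since $p>n$, we have the Sobolev embedding $H^1(M)\subset L^q(M)$. By H\"older's inequality there is a constant $C$ such that
\begin{equation}\label{eq:Holder}
\begin{split}
 \int_M|X|\,|u|\,|du|\,d\mu_g&\leq C\,\|X\|_{L^p}\|u\|_{H^1}^2,\\
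 \int_M|b|\,u^2\,d\mu_g&\leq C\,\|b\|_{L^{p/2}}\|u\|_{H^1}^2
\end{split}
\end{equation}
for all vector fields $X\in L^p$ and all functions $b\in L^{p/2}$ and $u\in H^1$.

\begin{lem}\label{continuity}
Let $g_\nu\to g$ in $W^{1,p}$. Let $(u_\nu)$ be a sequence of Lipschitz functions which is bounded in $H^1(M)$ and such that each $u_\nu^2$ is smooth. Then
\[
 \pair{\scal_{g_\nu}}{u_\nu^2}-\pair{\scal_g}{u_\nu^2}\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The expressions $X_g$ and $b_g$ are polynomials of degree $1$ and $2$, respectively, in the first derivatives of $g$. Their coefficients are smooth functions of the point and of the $g_{ij}$. Moreover, $g_\nu\to g$ and $\rho_\nu:=d\mu_{g_\nu}/d\mu_g\to1$ uniformly. Hence $\rho_\nu X_{g_\nu}\to X_g$ in $L^p$ and $\rho_\nu b_{g_\nu}\to b_g$ in $L^{p/2}$. By \eqref{eq:scal}, the difference in question is
\[
 \int_M\Bigl(2u_\nu\,du_\nu(\rho_\nu X_{g_\nu}-X_g)+(\rho_\nu b_{g_\nu}-b_g)\,u_\nu^2\Bigr)\,d\mu_g ,
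\]
which tends to $0$ by \eqref{eq:Holder}.
\end{proof}

\section{An oriented Llarull inequality}\label{sec:ineq}

In this section $n$ is even.

\begin{dfn}\label{def:lambda}
For a linear map $A\colon T\to T'$ between oriented Euclidean vector spaces of dimension $n$, put
\[
 \lambda(A):=\max\sum_{i\neq j}\langle Ae_i\wedge Ae_j,\ \eps_i\wedge\eps_j\rangle .
\]
The sum runs over ordered pairs, and the maximum is taken over all \emph{positively oriented} orthonormal bases $(e_i)$ of $T$ and $(\eps_i)$ of $T'$. For $M$ oriented and $f\in W^{1,p}(M,\Sph^n)$, we write $\lambda_g(df)$ for the function $x\mapsto\lambda(d_xf)$ formed with $g$ and $g_0$.
\end{dfn}

Being the maximum of a compact family of quadratic forms in $A$, the function $\lambda$ satisfies
\begin{equation}\label{eq:lambdacont}
 |\lambda(A)-\lambda(B)|\leq C_n\bigl(|A|+|B|\bigr)\,|A-B|
\end{equation}
with a constant $C_n$ depending only on $n$.

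\begin{lem}\label{linalg}
Suppose that $n=2$ and $|A|\leq1$, or that $n\geq4$ and $|\Lambda^2A|\leq1$.

Then $|\lambda(A)|\leq n(n-1)$. If $\lambda(A)=n(n-1)$, then $A$ is an orientation preserving isometry.
\end{lem}

\begin{proof}
In both cases $|\Lambda^2A|\leq1$, so each of the $n(n-1)$ summands in Definition~\ref{def:lambda} lies in $[-1,1]$. If $\lambda(A)=n(n-1)$, then maximising bases satisfy
\[
 Ae_i\wedge Ae_j=\eps_i\wedge\eps_j\qquad\text{for all }i\neq j.
\]
The wedge product of these equations for $(i,j)=(1,2),(3,4),\dots,(n-1,n)$ gives $\det A=1$. They also show that $\Lambda^2A$ is an isometry, so the singular values of $A$ satisfy $\mu_i\mu_j=1$ for $i\neq j$. If $n=2$, then $\mu_i\leq1$ forces $\mu_1=\mu_2=1$. If $n\geq4$, then for distinct $i,j,k$ we get $\mu_i^2=(\mu_i\mu_j)(\mu_i\mu_k)/(\mu_j\mu_k)=1$.
\end{proof}

\begin{prop}\label{smooth}
Suppose that $M$ is spin, that $g$ is smooth, and that $f\colon M\to\Sph^n$ is a smooth map of non-zero degree.

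Then, for one of the two orientations of $M$, there is a Lipschitz function $u\not\equiv0$ such that $u^2$ is smooth and \eqref{eq:key} holds.
\end{prop}

\begin{proof}
Let $S=S^+\oplus S^-$ and $\Sigma=\Sigma^+\oplus\Sigma^-$ be the complex spinor bundles of $(M,g)$ and of $\Sph^n$. Clifford multiplication by a unit vector is skew-adjoint and has square $-1$. Put $E^\pm=f^*\Sigma^\pm$ and $E=E^+\oplus E^-$, with the pullback connections. The class $\ch\Sigma^+-\ch\Sigma^-$ is, up to sign, the Euler class of $\Sph^n$, see \cite[Proposition III.11.24]{LM89}. Since $\chi(\Sph^n)=2$, the Atiyah--Singer index theorem for twisted Dirac operators \cite[Theorem III.13.10]{LM89} gives
\[
 \ind\Dirac^+_{E^+}-\ind\Dirac^+_{E^-}
 =\bigl\langle\hat{\mathsf A}(M)\cup f^*(\ch\Sigma^+-\ch\Sigma^-),[M]\bigr\rangle
 =\pm2\deg f\neq0 .
\]
Hence one of the four summands $S^\pm\otimes E^+$, $S^\pm\otimes E^-$ of $S\otimes E$ has a smooth section $\psi\not\equiv0$ with $\Dirac_E\psi=0$.

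For positively oriented orthonormal bases $(e_i)$ of $T_xM$ and $(\eps_i)$ of $T_{f(x)}\Sph^n$, consider the endomorphism
\[
 \omega=(e_1\cdots e_n)\otimes(\eps_1\cdots\eps_n)
\]
of $(S\otimes E)_x$, where the tensor product is ungraded. It does not depend on the bases. The gradings of $S$ and $\Sigma$ are given by $\mathrm{i}^{n/2}e_1\cdots e_n$ and $\mathrm{i}^{n/2}\eps_1\cdots\eps_n$, so $\omega$ acts on each of the four summands as a constant sign. If we reverse the orientation of $M$, keeping the bundle $S$ with its connection and Clifford multiplication, then $\omega$ changes sign and $\Dirac_E$ is unchanged. We choose the orientation for which
\begin{equation}\label{eq:chirality}
 \omega\psi=\psi .
\end{equation}

The Schr\"odinger--Lichnerowicz formula \cite[Theorem II.8.17]{LM89} yields
\begin{equation}\label{eq:SL}
 \int_M\bigl(4|\nabla\psi|^2+\scal_g|\psi|^2\bigr)\,d\mu_g=\int_M\langle-4\mathcal R\psi,\psi\rangle\,d\mu_g,
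\end{equation}
where $\mathcal R=\frac12\sum_{i,j}e_ie_j\otimes R^\Sigma_{df(e_i),df(e_j)}$. We claim that pointwise
\begin{equation}\label{eq:curv}
 \langle-4\mathcal R\psi,\psi\rangle\leq\lambda_g(df)\,|\psi|^2 .
\end{equation}

Fix $x\in M$. By the singular value decomposition there are positively oriented orthonormal bases $(e_i)$ and $(\eps_i)$ with $d_xf(e_i)=a_i\eps_i$, where we allow the real numbers $a_i$ to be negative. The operators $c_i:=e_i\otimes\eps_i$ on $(S\otimes E)_x$ are commuting self-adjoint involutions with $c_1\cdots c_n=\omega$. The spinor curvature of the unit sphere is $R^\Sigma_{\eps_i,\eps_j}=-\frac12\eps_i\eps_j$ for $i\neq j$, see \cite[Chapter II, (4.37)]{LM89}. Therefore
\[
 -4\mathcal R=\sum_{i\neq j}a_ia_j\,c_ic_j .
\]
Decompose $(S\otimes E)_x$ orthogonally into the joint eigenspaces of the $c_i$, with eigenvalues $s_i\in\{\pm1\}$. By \eqref{eq:chirality}, the vector $\psi(x)$ has components only in those with $s_1\cdots s_n=1$. For such signs the basis $(s_i\eps_i)$ is again positively oriented. On the corresponding eigenspace, $-4\mathcal R$ is thus multiplication by
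\[
 \sum_{i\neq j}a_ia_js_is_j
 =\sum_{i\neq j}\bigl\langle d_xf(e_i)\wedge d_xf(e_j),\ s_i\eps_i\wedge s_j\eps_j\bigr\rangle
 \leq\lambda(d_xf).
\]
This proves \eqref{eq:curv}.

The function $u:=|\psi|$ is Lipschitz, its square is smooth, and $|du|\leq|\nabla\psi|$ almost everywhere by Kato's inequality. So \eqref{eq:SL} and \eqref{eq:curv} imply \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The metric $g$ is uniformly equivalent to a smooth one, so the Lipschitz map $f$ lies in $W^{1,p}(M,\Sph^n)$, and its weak and pointwise differentials agree almost everywhere. If $n=2$, then for every smooth curve $\gamma$ in $M$ and $t\searrow0$ we have
\[
 |f(\gamma(t))-f(\gamma(0))|\leq d_g(\gamma(t),\gamma(0))\leq t\,|\gamma'(0)|_g+o(t),
\]
so $|d_xf|\leq1$ wherever $f$ is differentiable. Thus Lemma~\ref{linalg} applies to $d_xf$ for almost all $x$, whether $n=2$ or $n\geq4$.

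\medskip
\noindent\underline{Step 1:} We apply Proposition~\ref{smooth} to smooth approximations. Choose $g_\nu\to g$ and $f_\nu\to f$ as in Reminder~\ref{approx}, with $\deg f_\nu=\deg f\neq0$. For each $\nu$ we obtain an orientation of $M$ and a Lipschitz function $u_\nu\not\equiv0$ with smooth square such that
\begin{equation}\label{eq:approx}
 4\int_M|du_\nu|_{g_\nu}^2\,d\mu_{g_\nu}+\pair{\scal_{g_\nu}}{u_\nu^2}
 \leq\int_M\lambda_{g_\nu}(df_\nu)\,u_\nu^2\,d\mu_{g_\nu}.
\end{equation}
After passing to a subsequence, the orientation does not depend on $\nu$, and we equip $M$ with it. We normalise $\|u_\nu\|_{H^1}=1$.

\medskip
\noindent\underline{Step 2:} We replace $g_\nu$ and $f_\nu$ in \eqref{eq:approx} by $g$ and $f$. For this we first check that
\begin{equation}\label{eq:lambdaconv}
 \lambda_{g_\nu}(df_\nu)\longrightarrow\lambda_g(df)\qquad\text{in }L^{p/2}(M).
\end{equation}
It suffices to work on a closed coordinate ball which $f$, and hence $f_\nu$ for large $\nu$, maps into an open hemisphere. Let $(\eps_j)$ be a smooth positively oriented orthonormal frame on this hemisphere. Let $(e_i^\nu)$ and $(e_i)$ be obtained from a positively oriented coordinate frame by the Gram--Schmidt process for $g_\nu$ and $g$. Then $e_i^\nu\to e_i$ and $\eps_j\circ f_\nu\to\eps_j\circ f$ uniformly, so the matrix entries $\langle df_\nu(e_i^\nu),\eps_j\circ f_\nu\rangle$ converge to $\langle df(e_i),\eps_j\circ f\rangle$ in $L^p$. Now \eqref{eq:lambdaconv} follows from \eqref{eq:lambdacont} and H\"older's inequality.

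The replacement changes each of the three terms in \eqref{eq:approx} by $o(1)$. For the first term this holds because $g_\nu\to g$ uniformly. For the second it is Lemma~\ref{continuity}. For the third it follows from \eqref{eq:lambdaconv}, the uniform convergence $d\mu_{g_\nu}/d\mu_g\to1$, and \eqref{eq:Holder}. We conclude that
\begin{equation}\label{eq:limit}
 4\int_M|du_\nu|_g^2\,d\mu_g+\pair{\scal_g}{u_\nu^2}
 \leq\int_M\lambda_g(df)\,u_\nu^2\,d\mu_g+o(1).
\end{equation}

\medskip
\noindent\underline{Step 3:} We use the curvature and contraction assumptions. By Lemma~\ref{linalg}, the function $\vartheta:=n(n-1)-\lambda_g(df)$ lies in $L^\infty(M)$ and is non-negative almost everywhere. Since $u_\nu^2$ is smooth and non-negative, it is a test function for \eqref{eq:scalbound}. Hence \eqref{eq:limit} gives
\[
 4\int_M|du_\nu|_g^2\,d\mu_g+\int_M\vartheta\,u_\nu^2\,d\mu_g\leq o(1),
\]
and both integrals tend to $0$. By Rellich's theorem a subsequence of $(u_\nu)$ converges in $L^2$, and as $du_\nu\to0$ in $L^2$, it converges in $H^1$. The limit has $H^1$-norm $1$ and vanishing differential. Since $M$ is connected, it is a constant $\kappa\neq0$. Consequently
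\[
 \kappa^2\int_M\vartheta\,d\mu_g=\lim_{\nu\to\infty}\int_M\vartheta\,u_\nu^2\,d\mu_g=0,
\]
so $\lambda_g(df)=n(n-1)$ almost everywhere. By Lemma~\ref{linalg}, the differential $d_xf$ is an orientation preserving isometry for almost all $x$. Proposition~\ref{isometry} completes the proof.
\end{proof}

\end{document}
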